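\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\tup}[1]{\langle #1\rangle}

\title{A short proof of the universal finite sequence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hamkins and Williams that there is a $\Sigma_1$-definable finite sequence which, in any countable model of set theory, can be prolonged in any prescribed way by passing to an end-extension. The original argument runs different processes in the $\omega$-standard and $\omega$-nonstandard models and then merges them. Ours has one process, a search for derivations of decreasing ordinal height, and one verification for all models. It rests on the omitting types theorem, L\'evy--Shoenfield absoluteness and the fixed-point lemma. Since reflection is not used, the theory of the end-extension may be any computably axiomatizable extension of $\KP$ that holds in a sufficiently tall initial submodel.
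\end{abstract}

\maketitle

\section{Introduction}

We present a new and simpler proof of the following theorem.

\begin{main}[Hamkins--Williams \cite{HWi22}]
Let $T$ be a computably axiomatizable extension of $\ZF$. There is a $\Sigma_1$-definition of a sequence, without parameters, for which the following hold.
\begin{enumerate}
\item Provably in $\ZF$, the sequence is finite.
\item If $M\models T$ is transitive, then the sequence of $M$ is empty.
\item If $M\models T$ is countable, and $M$ regards $t$ as a finite sequence extending its own sequence, then $M$ has a covering end-extension $N\models T$ whose sequence is $t$ and which regards each set of $M$ as countable.
\item In (2) and (3), the hypothesis $M\models T$ may be weakened to this: $M$ is a model of $\ZF$ end-extending some $W\models T$ of height at least $(\omega_1^L)^M$.
\end{enumerate}
\end{main}

The theorem descends from Woodin's universal algorithm for models of arithmetic \cite{Woo11,BE17}, by way of the $\Sigma_2$-definable universal finite set of Hamkins and Woodin \cite{HWo17}. In the simple form found by Hamkins \cite{Ham18} and independently by Shavrukov, the algorithm looks for a proof that it will not behave in a certain way, and then behaves in that way, allowing itself a smaller fragment of the theory each time. (For the history, including the connection with work of Berarducci and Japaridze, see \cite[\S2]{Ham24}.)

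The set-theoretic proof in \cite{HWi22} uses two such diminishing resources. Process $A$, for $\omega$-nonstandard models, counts axioms and is analyzed by reflection. Process $B$, for $\omega$-standard models, uses the ranks of trees representing $\Pi^1_1$-assertions, and its analysis divides according to whether a rank is countable in $L$. Both analyses pass through a Keisler--Morley extension and a forcing extension of it. A third process merges the two, and the sequence is then obtained by concatenation. The division into processes $A$ and $B$ persists in the later generalization in \cite{Ham24}.

Our observation is that one resource is enough. We add to first-order logic the rule that infers $\forall x\in a\ \varphi(x)$ from all its instances, and we let \emph{a single ordinal bound both the nesting of this rule and the lengths of the ordinary proofs between its applications}. What a model derives at a standard height is then correct, and these derivations detect every obstacle to an end-extension, whether or not the model is $\omega$-standard. The arithmetic argument can now be carried over directly. The case divisions, the merging and the concatenation disappear, along with reflection, forcing, tree representations and the Keisler--Morley theorem. Unlike \cite{HWi22} we do use an infinitary rule, but our formulas are finite, and the two lemmas we need about the rule are proved below.

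Several ingredients are borrowed. The use of descending ordinals, afterwards shown to be nonstandard, comes from \cite{HWo17,HWi22}, and the search in $L$, justified by absoluteness, comes from \cite{HWi22}. Our rule is a set-theoretic version of the $\omega$-rule, and Lemma~\ref{complete} is an elementary substitute for Barwise's completeness theorem over the admissible cover \cite[Appendix]{Bar75}; see \cite{McK24} for a recent use of that machinery. Its proof combines the Henkin--Orey argument for $\omega$-completeness, the types omitted by Keisler and Morley \cite{KM68}, and the familiar argument that the well-founded part of a model is admissible. In a related spirit, Mojtahedi, Pakhomov and Sold\`a \cite{MPS26} have adapted Solovay's self-referential construction to infinitary provability over admissible sets.

Let us fix terminology. A structure $N$ \emph{end-extends} its substructure $M$ if $b\in^N a\in M$ implies $b\in M$; we allow $M=N$. The extension is \emph{covering} if some $c\in N$ has $a\in^N c$ for every $a\in M$, in which case it is proper. A $\Sigma_1$-formula consists of existential quantifiers followed by a $\Delta_0$-formula, so its truth persists to end-extensions. An ordinal of $M\models\ZF$ is \emph{standard} if its predecessors are actually well-ordered. The standard ordinals form a well-ordered initial segment closed under successor, and there is no least nonstandard ordinal. A natural number of $M$ is standard in this sense just when it is an actual natural number.

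We quote three classical results. Throughout, $H$ denotes $L_{\omega_1^L}$.

\begin{theorem}[Omitting types; see {\cite[\S2.2]{CK90}}]\label{ott}
Let $S$ be a consistent theory in a countable language, and let countably many sets of formulas $\Phi_i(x)$ be given. Suppose that no formula $\varphi(x)$ consistent with $S$ implies, over $S$, all the formulas of some $\Phi_i$. Then $S$ has a countable model realizing none of the $\Phi_i$.
\end{theorem}

\begin{theorem}[L\'evy--Shoenfield absoluteness; see {\cite{BF70}, \cite[\S V.8]{Bar75}, \cite[\S3]{Ham14}}]\label{ls}
For each $\Sigma_1$-formula $\varphi$, the theory $\ZF$ proves that if $\bar a\in H$ and $\varphi(\bar a)$ holds, then it holds in $H$.
\end{theorem}

\begin{lemma}[G\"odel--Carnap fixed-point lemma]\label{fix}
For each $\Sigma_1$-formula $\varphi(e,z)$ there is a $\Sigma_1$-formula $\psi(z)$ such that $\ZF$ proves $\forall z\,(\psi(z)\leftrightarrow\varphi(\ulcorner\psi\urcorner,z))$.
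\end{lemma}

The usual diagonal construction stays within $\Sigma_1$ because substitution of numerals is computable. Theorem~\ref{ls} and Lemma~\ref{fix} are also used in \cite{HWi22}, where Theorem~\ref{ott} enters through the Keisler--Morley theorem.

\section{Derivations and the Barwise extension theorem}

Fix $T$, together with an algorithm deciding a set of axioms for it. Working in $\ZF$, add to the language of set theory a constant $\check a=\tup{0,a}$ for every set $a$, and one further constant $c$. The \emph{basic axioms} are the axioms of $T$, the $\Sigma_1$-sentence ``$c$ is countable,'' and the sentences
\[
\check a\in c\ \text{ for all }a,\qquad
\check b\in\check a\ \text{ for }b\in a,\qquad
\check a\neq\check b\ \text{ for }a\neq b.
\]
By a \emph{proof} we mean an ordinary finite first-order proof of a sentence, its conclusion, from sentences called its hypotheses. Proofs are written as strings over an alphabet that is finite apart from the constants $\check a$. The \emph{length} of a proof is its number of symbols.

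\begin{definition}
A \emph{derivation} is a set $d$ of pairs $\tup{\alpha,p}$, where $\alpha$ is an ordinal and $p$ is a proof of length at most $\alpha$, each hypothesis of which is either
\begin{itemize}
\item a basic axiom, or
\item a sentence $\forall x\in\check a\ \varphi(x)$ such that, for every $b\in a$, there is $\tup{\beta,q}\in d$ for which $\beta<\alpha$ and $q$ has conclusion $\varphi(\check b)$.
\end{itemize}
When $\tup{\alpha,p}\in d$, we say that $d$ \emph{derives} the conclusion of $p$ \emph{at height $\alpha$}.
\end{definition}

These notions are $\Delta_1$ in $\ZF$, since they involve only syntactic operations and bounded quantifiers. The union of any set of derivations is a derivation.

For $M\models\ZF$, let $\Lang_M$ be the actual first-order language with $\in$, $c$ and the constants $\check a$ for $a\in M$. We identify its strings with the strings of $M$ having standard length. The model is correct about the syntax of such strings, and about which of them are axioms of $T$, because these matters are settled by actual finite computations. In particular, a proof that occurs at a standard height in a derivation of $M$ is an actual $\Lang_M$-proof.

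Suppose now that $M$ and $W$ are as in statement (4) of the main theorem. The function $\alpha\mapsto L_\alpha$ is $\Sigma_1$-definable and total in both models, so $H^M\subseteq W$. Thus $W$ end-extends $H^M$, and Theorem~\ref{ls} gives:
\begin{equation}\tag{$*$}\label{agree}
\text{every $\Sigma_1$-assertion true in $M$ with parameters in $H^M$ is true in $W$.}
\end{equation}

\begin{lemma}[Soundness]\label{sound}
Let $M\models\ZF$ end-extend a model $W\models T$ of height at least $(\omega_1^L)^M$. If a derivation $d\in H^M$ derives a sentence not mentioning $c$ at a standard height, then that sentence is true in $W$, with each $\check a$ interpreted as $a$.
\end{lemma}

\begin{proof}
In $M$, choose $\gamma<\omega_1^L$ with $d\in L_\gamma$. Interpret $c$ in $W$ as $L_\gamma^M$. This set is countable in $W$ by \eqref{agree}, and it contains every $a$ whose constant occurs in $d$. So all the basic axioms of $\Lang_M$ occurring in $d$ are true in $W$.

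We show by external induction on standard $\alpha$ that, for $\tup{\alpha,p}\in d$, the conclusion of $p$ is true in $W$. Since $p$ is an actual proof, it is enough to check its hypotheses. We have dealt with the basic axioms. Any other hypothesis has the form $\forall x\in\check a\ \varphi(x)$, where by induction $\varphi(\check b)$ is true in $W$ for every $b\in^M a$. It is therefore true in $W$ as well.
\end{proof}

\begin{lemma}[Completeness]\label{complete}
Let $M\models\ZF$ be countable and let $\sigma$ be an $\Lang_M$-sentence. If no derivation of $M$ derives $\neg\sigma$ at a standard height, then $M$ has a covering end-extension $N\models T+\sigma$ in which each set of $M$ is countable.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of $\Lang_M$-sentences derivable in $M$ at standard heights. It contains the basic axioms. It is also closed under first-order consequence. Indeed, suppose that $\tau$ follows from finitely many members of $\Gamma$, witnessed by pairs $\tup{\alpha_i,p_i}\in d_i$. Combine the $p_i$ into an actual proof $p$ of $\tau$ from their hypotheses, and add $\tup{\alpha,p}$ to the union of the $d_i$, where $\alpha$ is the maximum of the $\alpha_i$ and the length of $p$.

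We claim that for every $\Lang_M$-formula $\varphi(x)$ and every $a\in M$,
\begin{equation}\tag{$\dagger$}\label{rule}
\text{if $\varphi(\check b)\in\Gamma$ for all $b\in^M a$, then $\bigl(\forall x\in\check a\ \varphi(x)\bigr)\in\Gamma$.}
\end{equation}
By replacement, $M$ has a least ordinal $\alpha$ such that each of these instances is derivable at some height below $\alpha$. Every nonstandard ordinal has this property, and there is no least nonstandard ordinal, so $\alpha$ is standard. Applying collection in $M$ and taking a union, we obtain one derivation that derives all the instances below $\alpha$. Add to it the one-line proof of $\forall x\in\check a\ \varphi(x)$ from itself, at the maximum of $\alpha$ and the length of that proof. This height is standard, which proves \eqref{rule}.

Since $\neg\sigma\notin\Gamma$, the theory $\Gamma+\sigma$ is consistent. For $a\in M$, let
\[
\Phi_a(x)=\{x\in\check a\}\cup\{x\neq\check b: b\in^M a\}.
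\]
Suppose that $\varphi(x)$ implies every formula of $\Phi_a$ over $\Gamma+\sigma$. Then $\Gamma$ contains $\sigma\to\neg\varphi(\check b)$ for each $b\in^M a$, and so by \eqref{rule} it contains $\forall x\in\check a\,(\sigma\to\neg\varphi(x))$. As $\varphi(x)$ also implies $x\in\check a$, it is inconsistent with $\Gamma+\sigma$. By Theorem~\ref{ott}, some $N\models\Gamma+\sigma$ omits every $\Phi_a$.

The basic axioms and the omission of these types say that $a\mapsto\check a^N$ is injective and that the elements of $\check a^N$ are exactly the $\check b^N$ with $b\in^M a$. Identifying $a$ with $\check a^N$, we see that $N$ end-extends $M$. The set $c^N$ covers $M$ and is countable in $N$. Each set of $M$ is a subset of it, and so is countable in $N$ too.
\end{proof}

Although we shall not need it, the Barwise extension theorem illustrates how the lemmas work together. The argument is essentially Barwise's, with Lemma~\ref{complete} in place of the admissible cover.

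\begin{corollary}[Barwise \cite{Bar71}]
If $M\models\ZF$ is countable, then some end-extension of $M$ satisfies $\ZFC+V=L$.
\end{corollary}

\begin{proof}
Let $T$ be $\ZFC+V=L$. If there is no such extension, then by Lemma~\ref{complete} the sentence $\neg\forall x\,(x=x)$ is derivable in $M$, and the least height $\alpha$ at which it is derivable is standard. By Theorem~\ref{ls} it has a derivation in $H^M$, so $\alpha\in H^M$. By the same theorem with parameter $\alpha$, some member of $H^M$ derives it at height $\alpha$. This contradicts Lemma~\ref{sound} for $W=L^M$.
\end{proof}

\section{The universal finite sequence from a single process}

We now prove the main theorem in the following form. Statements (2) and (3) of the introduction are the case $W=M$.

\begin{main}
Let $T$ be a computably axiomatizable extension of $\ZF$. There is a $\Sigma_1$-formula $\psi(z)$ which, provably in $\ZF$, defines the graph of a finite sequence, and which has the following properties. Suppose that $M\models\ZF$ end-extends some $W\models T$ of height at least $(\omega_1^L)^M$, and let $s$ be the sequence of $M$. If $M$ is transitive, then $s$ is empty. If $M$ is countable and regards $t$ as a finite sequence extending $s$, then $M$ has a covering end-extension $N\models T$ in which $\psi$ defines $t$ and each set of $M$ is countable.
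\end{main}

\begin{proof}
\textbf{The process.} Work in $\ZF$, and suppose for the moment that we are given the code of a formula $\psi(z)$. For a finite sequence $t$, let $\sigma_t$ be the sentence
\[
\forall z\,\bigl(\psi(z)\leftrightarrow z\in\check t\,\bigr),
\]
which says that $\psi$ defines $t$. A \emph{refutation} is a triple $\tup{t,\alpha,d}$ in which $t$ is a finite sequence and $d$ derives $\neg\sigma_t$ at height $\alpha$.

We select refutations $\tup{t_n,\alpha_n,d_n}$ by recursion on $n$. Call a refutation $\tup{t,\alpha,d}$ \emph{eligible} at stage $n$ if
\[
t\supseteq t_i\quad\text{and}\quad\alpha<\alpha_i\qquad\text{for all }i<n.
\]
If $L$ contains an eligible refutation, select the $<_L$-least one. Otherwise halt. The ordinals $\alpha_n$ decrease, so the process halts. Its output $s=\bigcup_n t_n$ is a finite sequence, namely the last $t_n$, or the empty sequence if nothing was selected.

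We have $z\in s$ just when there is a finite list of constructible triples, each the $<_L$-least one eligible after its predecessors, such that $z$ belongs to the first coordinate of one of them. Eligibility is $\Delta_1$, and the function $r\mapsto\{r':r'<_L r\}$ on $L$ has a $\Sigma_1$ graph. So this condition is $\Sigma_1$ in $z$ and the given code. By Lemma~\ref{fix}, we may fix a $\Sigma_1$-formula $\psi$ that provably defines the output of the process run with the code of $\psi$ itself.

\smallskip
\textbf{Searching in $L$ loses nothing.} Still in $\ZF$, we claim that every selected triple lies in $H$, and that at the halting stage no refutation at all is eligible, whether constructible or not. Suppose inductively that the triples selected before stage $n$ lie in $H$. The existence of a refutation eligible at stage $n$ is then a $\Sigma_1$-assertion with parameters in $H$. If there is such a refutation, there is one in $H$, by Theorem~\ref{ls}. In that case the process makes a selection, and the selection lies in $H$ because $H$ is an initial segment of $<_L$. This proves the claim.

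\smallskip
\textbf{The selected heights are nonstandard.} Let $M$, $W$ and $s$ be as in the statement, and run the process in $M$. By the claim, $s\in H^M$. If $z\in^M s$, then $\psi(z)$ holds in $W$ by \eqref{agree}. Conversely, if $\psi(z)$ holds in $W$, then it persists to $M$, and so $z\in^M s$. Hence $W\models\sigma_s$.

If $M$ selects any triples, then it has a last one $\tup{s,\alpha_n,d_n}$, and $d_n\in H^M$ derives $\neg\sigma_s$ at height $\alpha_n$. This sentence is false in $W$, so $\alpha_n$ is nonstandard by Lemma~\ref{sound}. The earlier heights are larger, and so they are nonstandard too. In particular, a transitive $M$ selects nothing, and its sequence is empty.

\smallskip
\textbf{The extension property.} Let $M$ be countable and let $t\supseteq s$ be a finite sequence in the sense of $M$. Suppose that some $d\in M$ derives $\neg\sigma_t$ at a standard height $\alpha$. Then $t$ extends every selected sequence and $\alpha$ lies below every selected height. So $\tup{t,\alpha,d}$ is eligible at the halting stage, contrary to the claim. There is thus no such $d$, and Lemma~\ref{complete} provides a covering end-extension $N\models T+\sigma_t$ in which each set of $M$ is countable. The sequence of $N$ is $t$.
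\end{proof}

One can recognize both of the original processes in this one. In an $\omega$-nonstandard model, the standard heights are the actual natural numbers, and the bound on length does the work of the finite fragments in process $A$. In an $\omega$-standard model, every proof is an actual proof, and the height does the work of the tree rank in process $B$.

\section{A refinement for weak theories}

In \cite[\S4]{HWi22}, Hamkins and Williams extend their theorem to certain theories $T\supseteq\KP$. They require $T$ to prove, of each of its finite fragments, that every set lies in a transitive model of that fragment, and they ask whether this requirement can be removed. The proof above removes it whenever the model being extended satisfies $\ZF$.

\begin{theorem}
The main theorem, in the form stated in Section 3, holds for every computably axiomatizable theory $T$ extending $\KP$.
\end{theorem}

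\begin{proof}
The strength of $T$ was used twice. To obtain $H^M\subseteq W$, we needed the $\Sigma_1$-definable function $\alpha\mapsto L_\alpha$ to be total in $W$. At the end of Lemma~\ref{complete}, we needed $N$ to know that a subset of a countable set is countable. Both facts are available in $\KP$.
\end{proof}

The refined theorem of \cite{HWi22} also allows $M$ itself to satisfy certain theories weaker than $\ZF$. We have not considered that case here.

\end{document}
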